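\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Nat{\mathbb N}
\newcommand\Bo{\mathsf B}
\newcommand\Nm{\mathsf N}
\newcommand\Tr{\mathsf t}
\newcommand\Fa{\mathsf f}
\newcommand\To{\Rightarrow}
\newcommand\Web[1]{|#1|}
\newcommand\Sem[1]{\llbracket#1\rrbracket}
\newcommand\If[3]{\mathsf{if}(#1,#2,#3)}
\newcommand\Lin[2]{\langle#1\rangle#2}
\newcommand\Code[1]{\ulcorner#1\urcorner}
\newcommand\Supp{\operatorname{\mathsf{supp}}}
\newcommand\LL{\textsf{LL}}
\newcommand\Lcd{\Lambda_{\mathsf{cd}}}
\newcommand\Lfin{\Lambda_{\mathsf{fin}}}
\newcommand\Rp{\mathsf{rel}}
\newcommand\Cp{\mathsf{cp}}
\newcommand\Case{\smallbreak\noindent$\blacktriangleright$\ }

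\title{Undecidability of the relational and coherent semantics\\
of Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The relational model and the multiset versions of coherence spaces and of
hypercoherences are the basic discrete models of Linear Logic. We prove that
in each of them it is undecidable, and $\Pi^0_1$-complete, whether two
propositional proofs have the same interpretation. Neither recursion nor an
infinite data type is involved. In the relational model the result holds for
simply typed $\lambda$-terms over the booleans at order~2, which is optimal.
In the two other models it holds for the emptiness of the interpretation of a
term in a finitary fragment of coherent differential PCF: we translate each
first-order sentence into a term whose interpretation is non-empty exactly
when the sentence has a finite model. Consequently no recursively enumerable
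equational theory captures any of these models, and no recursively enumerable
typing system accepts exactly the sums of terms which are coherent.
\end{abstract}

\section{Introduction}

The differential $\lambda$-calculus~\cite{ER03} makes it possible to feed a
function with exactly one copy of an argument. The price is that terms have to
be added, and these sums behave as non-deterministic choices. Coherent
differentiation~\cite{Ehr23a} restores determinism by making addition partial,
and Ehrhard's calculus $\Lcd$~\cite{Ehr23b} turns this idea into an extension
of PCF. Models of Linear Logic (\LL) govern the whole development. The
reduction rules of $\Lcd$ are read off from them, the completeness of these
rules is measured against the relational model, and the sums produced by a
computation are known to make sense because their interpretations are
summable. Accounting for summability by syntactic means is one of the stated
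aims of that work.

In the relational model, and in coherence spaces or hypercoherences with their
multiset exponentials, a program denotes a set of \emph{points}. A point
records a result together with the multisets of resources consumed to get it.
These sets are infinite even for tiny programs. For instance
$\lambda f\,f\,\Tr$ has one point for each result of $f$ and each number of
times $f$ uses its argument. So two basic questions arise already for programs
over the booleans and without recursion. Can one decide whether two of them
have the same interpretation? Can one decide whether they are summable?

The first question is closely related to the \emph{injectivity problem} of
Tortora de Falco~\cite{TdF03}, which asks whether semantic equality of proofs
coincides with equality of cut-free proof-nets. He showed that it does not for
coherence spaces. De Carvalho~\cite{dC16} proved that it does for the
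relational model of multiplicative exponential \LL, so that this equality is
decidable. Without exponentials, formulas built from the units have finitely
many points and decidability is obvious. The same holds with the set-based
exponentials of~\cite{Gir87,Ehr93}. One may therefore hope that a sufficiently
refined notion of proof-net, or of normal form, describes semantic equality
for the whole of propositional \LL.

We show that this is impossible, and we answer both questions negatively.
\begin{itemize}
\item Equality in the relational model is undecidable for simply typed
  $\lambda$-terms over the booleans, at a fixed type of order~2
  (Theorem~\ref{th:rel}).
\item Emptiness of the interpretation in coherence spaces, and in
  hypercoherences, is undecidable for the boolean terms of $\Lcd$ without
  fixpoints, at a fixed type of order~4 (Theorem~\ref{th:coh}).
\item In each of the three models, equality of proofs of propositional \LL{}
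  is $\Pi^0_1$-complete (Theorem~\ref{th:ll}). Summability in coherence spaces
  is not even recursively enumerable (Corollary~\ref{cor:sum}).
\end{itemize}

The closest negative results we know concern other equivalences.
Loader~\cite{Loa01} proved that \emph{observational} equivalence of finitary
PCF is undecidable. There the standard models are finite and their equality is
decidable; the difficulty comes from the restriction to definable arguments.
Here arguments range over the whole model, and we make no use of Loader's
theorem. Heijltjes and Houston~\cite{HH14} proved that equivalence modulo rule
permutations is PSPACE-complete for multiplicative \LL{} with units. Xiao and
Sun~\cite{XS26} recently proved that equality of B\"ohm trees is undecidable
in the presence of fixpoints, whereas all our terms are strongly normalizing.
Our results also contrast with the decidability of inhabitation for
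non-idempotent intersection types~\cite{BKR18}: we show that one cannot decide
whether two normal terms have the same such types.

\subsection{Contents}

\subsubsection{The models and the language}
Section~\ref{sec:models} recalls the three models, treating coherence spaces
and hypercoherences together. Section~\ref{sec:syntax} introduces the fragment
$\Lfin$ of $\Lcd$ that we need, and presents its interpretations as an
intersection typing system. The only differential construct of $\Lfin$ is the
linear application of~\cite{Ehr23b}.

\subsubsection{Polynomial equations in the relational model}
In Section~\ref{sec:rel} we write a term whose points are all the candidate
solutions of a Diophantine system, and finitely many terms which together
cover the wrong candidates. The general plan is classical: inclusion problems
have been related to Hilbert's tenth problem in this way for Petri
nets~\cite{Hac76} and for counter machines~\cite{Iba78}. What has to be found
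is a way for a deterministic and total term to guess an error. It comes from
the fact that a multiset does not remember which call produced which element.

\subsubsection{Finite models in coherence spaces}
That argument says nothing about coherence spaces, where a variable cannot
give two different answers to the same question. Section~\ref{sec:coh} uses
this very constraint, through three observations.
\begin{itemize}
\item Multiplicities provide infinitely many pairwise incoherent points at
  type $\Bo\To\Bo$. We use them as \emph{names}.
\item A stable functional consults a uniquely determined finite part of its
  argument. This is Berry's minimality property~\cite{Ber78}, which also
  underlies Longley's modulus functional~\cite{Lon02}. A functional on
  predicates of names can therefore be forced to act as a quantifier over one
  fixed finite set.
\item The functional could escape by observing how often a predicate uses its
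  name. Linear application lets us hide this number from it.
\end{itemize}
We get an evaluator for first-order logic that no clique can deceive, and we
conclude by Trakhtenbrot's theorem.

\subsubsection{Linear Logic and summability}
Section~\ref{sec:ll} transfers the two theorems to proofs of \LL{} and draws
the consequences for coherent sums.

\section{Preliminaries}

\subsection{Notations}
We write $[a_1,\dots,a_k]$ for a finite multiset, $m+m'$ for the sum of two
multisets, and $k[a]$ for the multiset made of $k$ copies of $a$. The set of
elements of $m$ is $\Supp m$, and $a\in m$ means $a\in\Supp m$. The booleans
are $\Tr$ and $\Fa$, and $\neg b$ is the negation of $b$. If $w$ is a set of
pairs, $w_1$ and $w_2$ are its two projections.

Hardness always refers to many-one reductions. A $\Pi^0_1$-hard set is not
recursively enumerable (r.e.).

\subsection{Two undecidable problems}
The first statement is the theorem of Davis, Putnam, Robinson and
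Matiyasevich~\cite{Mat93}, after the usual introduction of one unknown for
each subexpression.

\begin{theorem}\label{th:dprm}
For each r.e.\ set $E\subseteq\Nat$ there is a finite system of equations in
unknowns $X_1,\dots,X_n$, each of shape $X_a=1$, $X_a+X_b=X_c$ or
$X_aX_b=X_c$, such that $e\in E$ iff the system has a solution in $\Nat^n$
with $X_1=e$.
\end{theorem}

Next consider first-order formulas without equality, built with $\neg$,
$\wedge$ and $\forall$ from one binary relation symbol $R$.

\begin{theorem}[Trakhtenbrot~\cite{Tra50,BGG97}]\label{th:trakh}
The set of sentences which have no finite model is $\Pi^0_1$-complete.
\end{theorem}

We allow the empty structure as a model. This does not affect the theorem,
since a conjunction with $\neg\forall x\,(R(x,x)\wedge\neg R(x,x))$ excludes
it.

\section{The models}\label{sec:models}

Types are given by $A,C::=\Bo\mid A\To C$. The order of $\Bo$ is $0$, and that
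of $A\To C$ is the maximum of the order of $C$ and of one plus the order of
$A$. As formulas of \LL, $\Bo$ is $1\oplus1$ and $A\To C$ is
${!A}\multimap C$.

\subsection{The relational model}
A formula $A$ is interpreted by a set $\Web A$ of points. We have
$\Web\Bo=\{\Tr,\Fa\}$ and $\Web{A\multimap C}=\Web A\times\Web C$, and
$\Web{!A}$ is the set of finite multisets of elements of $\Web A$.

\subsection{Coherence spaces and hypercoherences}
We call these two models \emph{uniform}, and we distinguish them by a
parameter $\kappa\in\{2,\omega\}$. A set is \emph{small} if it is finite,
non-empty and has at most $\kappa$ elements.

A formula $A$ is interpreted by a \emph{web} $\Web A_\kappa\subseteq\Web A$,
some small subsets of which are \emph{coherent}. The other small subsets are
\emph{incoherent}. Singletons are always coherent. A \emph{clique} is a subset
of the web all of whose small subsets are coherent.
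\begin{itemize}
\item $\Web\Bo_\kappa=\{\Tr,\Fa\}$, and only singletons are coherent.
\item $\Web{A\multimap C}_\kappa=\Web A_\kappa\times\Web C_\kappa$. A small
  set $w$ is coherent if, whenever $w_1$ is coherent, $w_2$ is coherent and
  $\#w_2=1$ implies $\#w_1=1$.
\item $\Web{!A}_\kappa$ consists of the finite multisets whose support is a
  clique. A \emph{section} of a small set $U\subseteq\Web{!A}_\kappa$ is a
  small set $u\subseteq\Web A_\kappa$ such that each $a\in u$ occurs in some
  $m\in U$, and each $m\in U$ contains some $a\in u$. The set $U$ is coherent
  if all its sections are.
\end{itemize}
For $\kappa=2$ these are Girard's coherence spaces~\cite{Gir87} and for
$\kappa=\omega$ Ehrhard's hypercoherences~\cite{Ehr93}, in both cases with the
multiset exponential; see~\cite{Bou11}. Two cliques of a coherence space are
\emph{summable} if they are disjoint and their union is a
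clique~\cite{Ehr23a}.

\begin{lemma}\label{lem:basic}
Let $w\subseteq\Web{A\To C}_\kappa$ be small with $\#w\geq2$, and let
$U\subseteq\Web{!A}_\kappa$ be small.
\begin{enumerate}
\item\label{b:arrow} The set $w$ is coherent iff $w_1$ is incoherent, or $w_2$
  is coherent and $\#w_2\geq2$. In particular, when $C=\Bo$, the set $w$ is
  coherent iff $w_1$ is incoherent.
\item\label{b:single} If the support of each $m\in U$ is a singleton, then $U$
  is coherent iff the union of these supports is coherent.
\item\label{b:one} If the union of the supports of the $m\in U$ has at most
  one element, then $U$ is coherent.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{b:arrow}), the sets $w_1$ and $w_2$ cannot both be singletons. For
(\ref{b:single}), the union of the supports is the only section of $U$. For
(\ref{b:one}), every section is a singleton.
\end{proof}

\section{Syntax of $\Lfin$}\label{sec:syntax}

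\subsection{Terms}
Terms are given by
\[
M,N,P::=x\mid\lambda x^A M\mid M\,N\mid\Lin MN\mid\Tr\mid\Fa\mid\If MNP\mid0\,.
\]
They are simply typed. The \emph{linear application} $\Lin MN$ is typed like
$M\,N$. The conditional has three arguments of type $\Bo$, and the failing
term $0$ has type $\Bo$. A term is \emph{pure} if it contains neither linear
application nor $0$. So pure terms form the simply typed $\lambda$-calculus
with booleans.

The language $\Lfin$ is a fragment of $\Lcd$ without fixpoints, with the
ground type restricted to two values. Indeed $\Lin MN$ is the term
$(\pi_1(\widetilde{\mathsf D}M))\,\iota_1(N)$ of~\cite[Section~4.4]{Ehr23b},
the derivative of $M$ at $0$ applied to $N$.

We use the following abbreviations at type $\Bo$:
\[
M;N=\If MNN\qquad M\wedge N=\If MN{N;\Fa}\qquad
M^{\Tr}=\If M\Tr0\qquad M^{\Fa}=\If M0\Fa\,.
\]

\subsection{The interpretations as a typing system}
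A \emph{context} $\Phi$ gives a finite multiset $\Phi(x)$ of points of $A$ to
each variable $x$ of type $A$. We omit empty multisets, and add contexts
pointwise. The rules are in Figure~\ref{fig:rules}. There is no rule for $0$.

\begin{figure}[ht]
\begin{gather*}
\frac{}{x:[a]\vdash x:a}\qquad
\frac{b\in\{\Tr,\Fa\}}{\vdash b:b}\qquad
\frac{\Phi,x:m\vdash M:a}{\Phi\vdash\lambda x\,M:(m,a)}\\[1ex]
\frac{\Phi_0\vdash M:([a_1,\dots,a_k],a)\qquad(\Phi_i\vdash N:a_i)_{i=1}^k}
     {\Phi_0+\dots+\Phi_k\vdash M\,N:a}\qquad
\frac{\Phi_0\vdash M:([a_1],a)\qquad\Phi_1\vdash N:a_1}
     {\Phi_0+\Phi_1\vdash\Lin MN:a}\\[1ex]
\frac{\Phi_0\vdash M:\Tr\qquad\Phi_1\vdash N:b}{\Phi_0+\Phi_1\vdash\If MNP:b}
\qquad
\frac{\Phi_0\vdash M:\Fa\qquad\Phi_1\vdash P:b}{\Phi_0+\Phi_1\vdash\If MNP:b}
\end{gather*}
\caption{Intersection typing rules}\label{fig:rules}
\end{figure}

The relational interpretation $\Sem M$ is the set of pairs $(\Phi,a)$ such
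that $\Phi\vdash M:a$ is derivable; see~\cite{dC18}
and~\cite[Sections~4.4 and~6.3]{Ehr23b}. For closed terms we drop $\Phi$.

A \emph{$\kappa$-derivation} is a derivation in which all the points and all
the multisets belong to the corresponding webs. The uniform interpretation
$\Sem M_\kappa$ is the set of conclusions of $\kappa$-derivations. This is the
usual interpretation, because the structural morphisms of the uniform models
are those of the relational model restricted to the webs, and they are
composed as relations.

The abbreviations behave as expected. A derivation for $M;N$ or for
$M\wedge N$ consists of one derivation for $M$ and one for $N$. Its result is
that of $N$ in the first case, and the conjunction of the two results in the
second. Last, $\Phi\vdash M^b:b'$ holds iff $b'=b$ and $\Phi\vdash M:b$.

\section{Polynomial equations in the relational model}\label{sec:rel}

We fix a $\Sigma^0_1$-complete set $E$ and a system given by
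Theorem~\ref{th:dprm}, in which we may assume that every unknown occurs. Let
$J$ index its sum and product equations. We use the variables
\[
z_1,\dots,z_n:\Bo\qquad\text{and}\qquad g_j,h_j:\Bo\To\Bo\quad(j\in J)\,.
\]
Let $e\in\Nat$. The terms below depend on $e$, but their variables do not.

\subsection{Sites and demands}
There are $e+3$ \emph{simple sites} $u,u',w_0,\dots,w_e$, and three more sites
$(j,0),(j,1),(j,2)$ for each $j\in J$.

A \emph{demand} is a triple $\delta=(i,b,I)$ where $1\leq i\leq n$, $b$ is a
boolean and $I$ is a set of sites. It asks that $z_i$ answer $b$ at the sites
of $I$. For a site $\sigma$ we define the \emph{test}
$\tau^\delta_\sigma=L_1\wedge\dots\wedge L_n$, where
\[
L_l=\begin{cases}
z_i&\text{if }l=i,\ \sigma\in I\text{ and }b=\Tr\\
\If{z_i}\Fa\Tr&\text{if }l=i,\ \sigma\in I\text{ and }b=\Fa\\
z_l;\Tr&\text{otherwise.}
\end{cases}
\]
A derivation for $\tau^\delta_\sigma$ gives exactly one boolean to each $z_l$,
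and these $n$ booleans are arbitrary. Its result is $\Fa$ iff $\sigma\in I$
and $z_i$ is given $\neg b$. Writing $J=\{1,\dots,p\}$ we set
\begin{align*}
G^\delta_j&=h_j\,\tau^\delta_{(j,0)}\ ;\
  g_j\,\big(h_j\,\tau^\delta_{(j,2)}\ ;\ \tau^\delta_{(j,1)}\big)\\
M_\delta&=G^\delta_1\ ;\ \cdots\ ;\ G^\delta_p\ ;\
  \big(\tau^\delta_u\wedge\tau^\delta_{u'}\wedge\tau^\delta_{w_0}
  \wedge\dots\wedge\tau^\delta_{w_e}\big)\,.
\end{align*}
These terms are pure. We write $\varepsilon$ for the empty demand
$(1,\Tr,\emptyset)$.

\subsection{Configurations}
A \emph{configuration} is a context $\Phi$ of the following shape.
\begin{itemize}
\item $\Phi(g_j)=[(r_j[\Tr],v_j)]$ for some $r_j\in\Nat$ and some boolean
  $v_j$.
\item $\Phi(h_j)$ consists of $r_j+1$ points of shape $(k[\Tr],v)$. We call
  them \emph{blocks}, and $k$ is the \emph{size} of the block. Let $K_j$ be
  the sum of their sizes.
\item $\Phi(z_i)=T_i[\Tr]+(S-T_i)[\Fa]$ for some $0\leq T_i\leq S$, where
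  $S=e+3+\sum_j(r_j+K_j)$.
\end{itemize}
A \emph{marking} of $\Phi$ selects one block of $\Phi(h_j)$ for each $j$. It
gives a multiplicity $s_\sigma$ to each site. Simple sites have multiplicity
$1$, the number $s_{(j,0)}$ is the size of the selected block, and
\[
s_{(j,1)}=r_j\qquad s_{(j,2)}=K_j-s_{(j,0)}\,.
\]
We set $s_I=\sum_{\sigma\in I}s_\sigma$. The multiplicities of all the sites
add up to $S$.

\begin{lemma}\label{lem:conf}
We have $\Phi\vdash M_\varepsilon:b$ iff $\Phi$ is a configuration and
$b=\Tr$. If $\Phi$ is a configuration and $\delta=(i,b,I)$, then
$\Phi\vdash M_\delta:\Tr$ iff, for some marking, $b$ occurs at least $s_I$
times in $\Phi(z_i)$.
\end{lemma}
\begin{proof}
By the rules, a derivation for $M_\delta$ amounts to the following data.
\begin{itemize}
\item For each $j$, a point $(m_j,v_j)$ for $g_j$, a point for the first
  occurrence of $h_j$, and one point for the second occurrence of $h_j$ per
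  element of $m_j$.
\item For each element of the multiset of each of these points, a derivation
  of a test whose result is that element. The site of the test is $(j,1)$ for
  $g_j$, it is $(j,0)$ for the first occurrence of $h_j$, and $(j,2)$ for the
  second one.
\item One derivation of a test for each simple site. The conjunction of their
  results is the final result.
\end{itemize}
For $\delta=\varepsilon$ every test returns $\Tr$, whatever booleans it gives
to the $z_l$. This proves the first claim.

Assume that $\Phi$ is a configuration and that $\Phi\vdash M_\delta:\Tr$. The
result of each test is recorded in $\Phi$ or in the final conjunction, so it
is $\Tr$. Select the blocks used by the first occurrences of the $h_j$. For
this marking the derivation contains $s_\sigma$ tests at each site $\sigma$,
and the $s_I$ tests at the sites of $I$ all give $b$ to $z_i$.

Conversely, take a marking as in the statement. Use the selected blocks for
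the first occurrences of the $h_j$ and the other blocks for the second ones.
There are $S$ tests, and each $\Phi(z_l)$ has $S$ elements to distribute among
them. We can do so while giving $b$ to $z_i$ in all the tests at the sites of
$I$. Then every test returns $\Tr$.
\end{proof}

\subsection{Covering the wrong configurations}
A \emph{condition} is a pair $(i,I)$ with $u,u'\notin I$, to be read as
``$X_i=s_I$''. We associate conditions with the equations as follows.
\[
\begin{array}{l|l}
X_1=e&(1,\{w_1,\dots,w_e\})\\
X_a=1&(a,\{w_0\})\\
X_a+X_b=X_c\ \text{ (index $j$)}&
  (a,\{(j,1)\}),\quad(b,\{(j,0)\}),\quad(c,\{(j,0),(j,1)\})\\
X_aX_b=X_c\ \text{ (index $j$)}&
  (a,\{(j,1)\}),\quad(b,\{(j,0)\}),\quad(c,\{(j,2)\})
\end{array}
\]
Each of these conditions $(i,I)$ yields the two demands
$(i,\Tr,I\cup\{u,u'\})$ and $(i,\Fa,\overline I)$, where $\overline I$ is the
set of sites outside $I$. Let $\delta_1,\dots,\delta_\ell$ be all the demands
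obtained in this way.

\begin{lemma}\label{lem:cover}
We have
$\Sem{M_\varepsilon}\subseteq\Sem{M_{\delta_1}}\cup\dots\cup
\Sem{M_{\delta_\ell}}$ iff $e\notin E$.
\end{lemma}
\begin{proof}
Let $\Phi$ be a configuration and $(i,I)$ one of the conditions. By
Lemma~\ref{lem:conf}, the first demand of $(i,I)$ covers $(\Phi,\Tr)$ iff
$T_i\geq s_I+2$ for some marking. The second one covers it iff
$S-T_i\geq S-s_I$ for some marking. Hence $(\Phi,\Tr)$ lies outside the union
iff
\begin{equation}\label{eq:good}
T_i=s_I+1\quad\text{for every condition $(i,I)$ and every marking.}
\end{equation}

\Case Assume that some configuration satisfies~\eqref{eq:good}. Set
$X_i=T_i-1$. This is a natural number, since each $i$ occurs in a condition.
The equations $X_1=e$, $X_a=1$ and $X_a+X_b=X_c$ hold at once, using any
marking. Consider a product equation of index $j$. We have $X_a=r_j$. Since
$X_b=s_{(j,0)}$ for \emph{every} marking, all the blocks of $\Phi(h_j)$ have
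size $X_b$. Therefore $X_c=s_{(j,2)}=r_jX_b=X_aX_b$. So $e\in E$.

\Case Assume that the system has a solution with $X_1=e$. For the sum or
product equation of index $j$, take $r_j=X_a$ and $r_j+1$ blocks of size
$X_b$, and let all the functions return $\Tr$. Then $s_I=X_i$ for every
condition $(i,I)$ and every marking. We have $X_i+1\leq S$ because
$u\notin I$, so we can take $T_i=X_i+1$. This configuration
satisfies~\eqref{eq:good}.
\end{proof}

\begin{theorem}\label{th:rel}
There is a type $A$ of order~2 such that the set of pairs of closed pure terms
of type $A$ with the same relational interpretation is $\Pi^0_1$-hard.
\end{theorem}
\begin{proof}
Let $d:\Bo$ be a new variable. Given $P_0,\dots,P_\ell$ of type $\Bo$, let
$\mathsf{sel}(P_0,\dots,P_\ell)$ be the complete tree of conditionals which
tests $d$ exactly $\ell+1$ times, with the following leaves. If the answer is
$\Tr$ at position $l\in\{0,\dots,\ell\}$ and $\Fa$ at all other positions, the
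leaf is $P_l$. Every other leaf is $\Tr$.

The judgments for this term with $d:[\Tr]+\ell[\Fa]$ are those obtained by
adding this multiset to an element of $\Sem{P_0}\cup\dots\cup\Sem{P_\ell}$.
The other judgments do not depend on the $P_l$. Therefore the terms
\[
\mathsf{sel}(M_\varepsilon,M_{\delta_1},\dots,M_{\delta_\ell})
\qquad\text{and}\qquad
\mathsf{sel}(M_{\delta_1},M_{\delta_1},\dots,M_{\delta_\ell})
\]
have the same interpretation iff the inclusion of Lemma~\ref{lem:cover} holds,
that is, iff $e\notin E$. They are computable from $e$. Abstracting their
variables gives closed terms of a type of order~2 which does not depend on
$e$.
\end{proof}

\begin{remark}
Order~2 is optimal. At order at most~1, the $\beta$-normal form of a pure term
applied to fresh variables is built from conditionals, constants and boolean
variables. So its interpretation is a finite set that one can compute.
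\end{remark}

\begin{remark}
The two terms of Theorem~\ref{th:rel} are always equal in the uniform models,
since $[\Tr]+\ell[\Fa]$ is not in the web of $!\Bo$. These models require a
different argument.
\end{remark}

\section{Finite models in coherence spaces}\label{sec:coh}

We fix $\kappa\in\{2,\omega\}$. In this section all points belong to the webs
and all derivations are $\kappa$-derivations.

\subsection{Names and oracles}
Let $\Nm=(\Bo\To\Bo)$. A \emph{name} is a point $(k[\Tr],\Tr)$ of $\Nm$, where
$k\in\Nat$. We use $\nu,\mu$ for names.

\begin{lemma}\label{lem:names}
A small set of names is coherent iff it is a singleton. So a multiset of names
belongs to $\Web{!\Nm}_\kappa$ iff it has shape $k[\nu]$.
\end{lemma}
\begin{proof}
The first projection of a small set of names is coherent by
Lemma~\ref{lem:basic}(\ref{b:one}). Apply
Lemma~\ref{lem:basic}(\ref{b:arrow}).
\end{proof}

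Our terms will consult three variables
\[
r:\Nm\To\Nm\To\Bo\qquad c:\Nm\To(\Nm\To\Bo)\To\Bo\qquad
q:(\Nm\To\Bo)\To\Bo\,.
\]
The variable $r$ is meant to be a relation on names. The variable $c$ is meant
to read a name once, and to pass a freely reusable copy of it to a
continuation. The variable $q$ is meant to be a universal quantifier. Only the
following points of their types will matter:
\begin{itemize}
\item \emph{relation points} $\Rp(\nu,\mu,b)=([\nu],([\mu],b))$;
\item \emph{copy points} $\Cp(\nu,m,b,b')=([\nu],([(m,b)],b'))$, where $m$ is
  a multiset of names;
\item \emph{quantifier points} $(P,v)$, where each element of $P$ has shape
  $(2[\nu],b)$.
\end{itemize}
The next lemma says what coherence imposes on these points.

\begin{lemma}\label{lem:force}\leavevmode
\begin{enumerate}
\item\label{f:rel} The set $\{\Rp(\nu,\mu,\Tr),\Rp(\nu,\mu,\Fa)\}$ is
  incoherent.
\item\label{f:copy} If $\{\Cp(\nu,m_1,b_1,b'_1),\Cp(\nu,m_2,b_2,b'_2)\}$ is
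  coherent, $\mu_1\in m_1$ and $\mu_2\in m_2$, then $\mu_1=\mu_2$.
\item\label{f:quant} If two distinct quantifier points $(P,v)$ and $(P',v')$
  form a coherent set, there are $\nu$ and $b$ such that $(2[\nu],b)\in P$ and
  $(2[\nu],\neg b)\in P'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:basic} throughout.

\Case (\ref{f:rel}) The first projection is a singleton. The second one is
$\{([\mu],\Tr),([\mu],\Fa)\}$, which is incoherent.

\Case (\ref{f:copy}) If the two points are equal, apply Lemma~\ref{lem:names}
to $m_1=m_2$. Otherwise, the first projection being a singleton, the second
one is coherent and has two elements. So $\{[(m_1,b_1)],[(m_2,b_2)]\}$ is
incoherent, and hence so is $\{(m_1,b_1),(m_2,b_2)\}$. This means that
$\{m_1,m_2\}$ is coherent in $!\Nm$. Its section $\{\mu_1,\mu_2\}$ is then
coherent, and $\mu_1=\mu_2$ by Lemma~\ref{lem:names}.

\Case (\ref{f:quant}) The set $\{P,P'\}$ is incoherent, so it has an
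incoherent section $u$. Then $\#u\geq2$ and $u_1$ is coherent in $!\Nm$. The
elements of $u_1$ have shape $2[\nu]$, so the names which occur in $u_1$ form
a coherent set. There is therefore only one such name, and
$u=\{(2[\nu],\Tr),(2[\nu],\Fa)\}$. The supports of $P$ and $P'$ are cliques,
so neither of them contains $u$. Since $u$ is a section, one of its elements
is in $P$ and the other is in $P'$.
\end{proof}

Conversely the intended oracles are cliques. Let $D$ be a finite set of names
and let $\rho:D^2\to\{\Tr,\Fa\}$. For $\beta:D\to\{\Tr,\Fa\}$ we set
$P_\beta=\sum_{\nu\in D}[(2[\nu],\beta(\nu))]$, and we write $\bigwedge\beta$
for the conjunction of the values of $\beta$. We define
\begin{align*}
r^*&=\{\Rp(\nu,\mu,\rho(\nu,\mu))\mid\nu,\mu\in D\}\\
c^*&=\{\Cp(\nu,k[\nu],b,b)\mid\nu\in D,\ k\in\Nat,\ b\in\{\Tr,\Fa\}\}\\
q^*&=\{(P_\beta,\textstyle\bigwedge\beta)\mid\beta:D\to\{\Tr,\Fa\}\}\,.
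\end{align*}

\begin{lemma}\label{lem:honest}
The sets $r^*$, $c^*$ and $q^*$ are cliques.
\end{lemma}
\begin{proof}
Let $w$ be a small subset of one of these sets, with $\#w\geq2$. We use
Lemmas~\ref{lem:basic} and~\ref{lem:names}.

\Case Assume $w\subseteq r^*$. If two distinct names $\nu$ occur as first
arguments, $w_1$ is incoherent and $w$ is coherent. Otherwise $w_2$ consists
of at least two points $([\mu],b)$ with distinct names $\mu$. Its first
projection is incoherent, so $w_2$ is coherent, and so is $w$.

\Case Assume $w\subseteq c^*$. As above we can assume that only one name $\nu$
occurs. Then $\#w_2\geq2$, and the set $u$ of the pairs $(k[\nu],b)$ which
occur in $w$ has at least two elements. Since $u_1$ is coherent, $u$ is
incoherent. So the first projection of $w_2$ is incoherent. Hence $w_2$ is
coherent, and so is $w$.

\Case Assume $w\subseteq q^*$. First, each $P_\beta$ belongs to the web.
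Indeed a small subset of $\Supp P_\beta$ with at least two elements involves
at least two names, so its first projection is incoherent and it is coherent.
Next, choose a name $\nu$ at which two of the functions $\beta$ occurring in
$w$ differ. Then $\{(2[\nu],\Tr),(2[\nu],\Fa)\}$ is an incoherent section of
$w_1$, so $w$ is coherent.
\end{proof}

\subsection{The term associated with a sentence}
For a variable $x:\Nm$ we set
\[
\hat x=\lambda z^{\Bo}\,(x\,z^{\Tr})^{\Tr}\,.
\]
The only judgment for $z^{\Tr}$ is $z:[\Tr]\vdash z^{\Tr}:\Tr$. So the
judgments for $\hat x$ are exactly the $x:[\nu]\vdash\hat x:\nu$ where $\nu$
is a name.

Let $M$ be a term of type $\Bo$ and let $y:\Nm$ be a fresh variable. We define
\begin{align*}
C_{y,x}(M)&=\Lin{\Lin c{\hat y}}{(\lambda x^{\Nm}M)}\\
\Pi_x(M)&=\lambda y^{\Nm}\,
  \mathsf{if}\big(C_{y,x}(M),\ \ C_{y,x}(M^{\Tr});\Tr,\ \
  C_{y,x}(M^{\Fa});\Fa\big)\,.
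\end{align*}
The first call to $c$ produces a guess for the value of $M$, and the second
one checks that guess. The essential feature of the predicate $\Pi_x(M)$ is
that it uses $y$ exactly twice, however many times $M$ uses $x$.

\begin{lemma}\label{lem:pred}
Assume that $x$ occurs in $M$ only through $\hat x$.
\begin{enumerate}
\item\label{p:inv} In a derivation of $\Phi\vdash\Pi_x(M):a$, the point $a$
  has shape $(2[\nu],b)$. Moreover $\Phi(c)$ contains a copy point
  $\Cp(\nu,m,b,b')$, and there is a subderivation of $\Psi,x:m\vdash M:b$ with
  $\Psi$ contained in $\Phi$.
\item\label{p:intro} If $\Psi,x:k[\nu]\vdash M:b$ is derivable, then so is
  $\Phi\vdash\Pi_x(M):(2[\nu],b)$ for
  $\Phi=\Psi+\Psi+(c:2[\Cp(\nu,k[\nu],b,b)])$, provided that the multisets of
  $\Phi$ belong to the webs.
\end{enumerate}
\end{lemma}
\begin{proof}
By the rule for linear application, the judgments for $C_{y,x}(M)$ are the
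\[
\Psi+(c:[\Cp(\nu,m,b,b')],\ y:[\nu])\vdash C_{y,x}(M):b'
\qquad\text{where}\qquad\Psi,x:m\vdash M:b\,.
\]
Here $m$ consists of names by our assumption about $x$.

A derivation for $\Pi_x(M)$ contains a derivation for $C_{y,x}(M)$, with some
result $b$, and then a derivation for $C_{y,x}(M^b)$. So $a=([\nu',\nu],b)$,
where $\nu'$ and $\nu$ are the names given to $y$ by these two derivations. We
have $\nu'=\nu$ by Lemma~\ref{lem:names}. The second derivation provides the
copy point and the subderivation required in (\ref{p:inv}). For
(\ref{p:intro}), use the copy point $\Cp(\nu,k[\nu],b,b)$ and the given
derivation in both calls.
\end{proof}

We regard first-order variables as variables of type $\Nm$, and we translate
formulas into terms of type $\Bo$:
\begin{align*}
\Code{R(x,x')}&=\Lin{\Lin r{\hat x}}{\hat x'}\\
\Code{\neg\psi}&=\If{\Code\psi}\Fa\Tr\\
\Code{\psi\wedge\chi}&=\Code\psi\wedge\Code\chi\\
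\Code{\forall x\,\psi}&=\mathsf{if}\big(q\,\Pi_x(\Code\psi),\ \
  q\,\Pi_x(\Code\psi^{\Tr});\Tr,\ \ \Fa\big)\,.
\end{align*}
With a sentence $\varphi$ we associate the closed term
\[
M_\varphi=\lambda r\,\lambda c\,\lambda q\
\If{q\,\Pi_x(\Tr)}{\Code\varphi^{\Tr}}0\,.
\]
Its type has order~4 and does not depend on $\varphi$. Variables of type $\Nm$
occur in it only under a hat. So in a derivation for $M_\varphi$, the
variables $r$, $c$ and $q$ receive only relation points, copy points and
quantifier points respectively.

\subsection{From points to models}
Assume that $\Sem{M_\varphi}_\kappa$ is non-empty, and fix a derivation of one
of its points. Let $r_0$, $c_0$ and $q_0$ be the supports of the multisets
given to $r$, $c$ and $q$ by this point. They are cliques. We extract a finite
structure from them.

\begin{itemize}
\item By Lemma~\ref{lem:force}(\ref{f:copy}) there is a function $\gamma$ from
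  names to names such that, for each $\Cp(\nu,m,b,b')\in c_0$, the multiset
  $m$ has shape $k[\gamma(\nu)]$. If $c_0$ puts no constraint on $\gamma(\nu)$
  we take $\gamma(\nu)=\nu$.
\item For names $\nu,\mu$ we say that $R(\nu,\mu)$ holds if
  $\Rp(\nu,\mu,\Tr)\in r_0$.
\item The call $q\,\Pi_x(\Tr)$ returns $\Tr$, using some point
  $(P_0,\Tr)\in q_0$. By Lemma~\ref{lem:pred}(\ref{p:inv}) all the elements of
  $P_0$ have shape $(2[\nu],\Tr)$. Let $D_0$ be the finite set of these names
  $\nu$, and let $D=\gamma(D_0)$.
\end{itemize}

A \emph{valuation} $\eta$ maps first-order variables to arbitrary names. We
define the truth value of a formula under $\eta$ as usual, with the relation
$R$ above and \emph{with quantifiers ranging over $D$}. For a sentence this is
its truth value in the finite structure $(D,R\cap D^2)$.

We say that a derivation is \emph{$\eta$-admissible} if the context of its
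conclusion gives $r$, $c$ and $q$ multisets with supports in $r_0$, $c_0$ and
$q_0$, and gives each first-order variable $x$ a multiset $k[\eta(x)]$ for
some $k\in\Nat$. By Lemma~\ref{lem:pred}(\ref{p:inv}) and the definition of
$\gamma$ we have the following fact, where $M$ is $\Code\psi$ or
$\Code\psi^{\Tr}$.
\begin{equation}\label{eq:adm}
\parbox{0.85\textwidth}{If $\Pi_x(M):(2[\nu],b)$ has an $\eta$-admissible
derivation, then $M:b$ has an $\eta[x\mapsto\gamma(\nu)]$-admissible
derivation.}
\end{equation}

\begin{lemma}\label{lem:sound}
If $\Code\psi:b$ has an $\eta$-admissible derivation, then $b$ is the truth
value of $\psi$ under $\eta$.
\end{lemma}
\begin{proof}
By induction on $\psi$, for all $\eta$. The cases of $\neg$ and $\wedge$ are
immediate.

\Case Assume that $\psi$ is $R(x,x')$. Then $\Rp(\eta(x),\eta(x'),b)\in r_0$.
If $b=\Tr$, the formula holds by definition. If $b=\Fa$, it fails by
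Lemma~\ref{lem:force}(\ref{f:rel}).

\Case Assume that $\psi$ is $\forall x\,\chi$ and that $b=\Fa$. The call
$q\,\Pi_x(\Code\chi)$ uses a point $(P,\Fa)\in q_0$, which differs from
$(P_0,\Tr)$. By Lemma~\ref{lem:force}(\ref{f:quant}) there is $\nu\in D_0$
such that $(2[\nu],\Fa)\in P$. The application rule provides an
$\eta$-admissible derivation of $\Pi_x(\Code\chi):(2[\nu],\Fa)$.
By~\eqref{eq:adm} and the inductive hypothesis, $\chi$ is false under
$\eta[x\mapsto\gamma(\nu)]$. Since $\gamma(\nu)\in D$, the formula $\psi$ is
false under $\eta$.

\Case Assume that $\psi$ is $\forall x\,\chi$ and that $b=\Tr$. The second
call $q\,\Pi_x(\Code\chi^{\Tr})$ uses a point $(P,v)\in q_0$. Let
$(2[\nu],b')\in P$. By~\eqref{eq:adm}, the judgment $\Code\chi^{\Tr}:b'$ has
an $\eta[x\mapsto\gamma(\nu)]$-admissible derivation. So $b'=\Tr$, and by
inductive hypothesis $\chi$ is true under $\eta[x\mapsto\gamma(\nu)]$.

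Thus neither $P$ nor $P_0$ has an element with result $\Fa$. By
Lemma~\ref{lem:force}(\ref{f:quant}) we must have $(P,v)=(P_0,\Tr)$. Hence
$\chi$ is true under $\eta[x\mapsto\gamma(\nu)]$ for \emph{all} $\nu\in D_0$,
which means that $\psi$ is true under $\eta$.
\end{proof}

\subsection{From models to points}
Now let a finite structure be given. Since there are infinitely many names, we
can take its domain $D$ to be a set of names. Let $\rho$ be its relation, and
let $r^*$, $c^*$ and $q^*$ be the cliques of Lemma~\ref{lem:honest}. We define
$\eta$-admissibility as above, with these three cliques in place of $r_0$,
$c_0$ and $q_0$. A sum of contexts which are admissible for the same $\eta$ is
admissible, and its multisets belong to the webs.

\begin{lemma}\label{lem:complete}
Let $\eta$ take its values in $D$, and let $b$ be the truth value of $\psi$
under $\eta$. Then $\Code\psi:b$ has an $\eta$-admissible derivation.
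\end{lemma}
\begin{proof}
By induction on $\psi$. For an atomic formula use the corresponding point of
$r^*$. The cases of $\neg$ and $\wedge$ are immediate.

Assume that $\psi$ is $\forall x\,\chi$. For $\nu\in D$ let $\beta(\nu)$ be
the truth value of $\chi$ under $\eta[x\mapsto\nu]$, so that
$b=\bigwedge\beta$. By inductive hypothesis and
Lemma~\ref{lem:pred}(\ref{p:intro}), each judgment
$\Pi_x(\Code\chi):(2[\nu],\beta(\nu))$ has an $\eta$-admissible derivation.
With the point $(P_\beta,b)\in q^*$ we derive $q\,\Pi_x(\Code\chi):b$. If
$b=\Fa$ we are done. If $b=\Tr$ then $\beta$ is constantly $\Tr$, so the same
argument and the same point of $q^*$ give $q\,\Pi_x(\Code\chi^{\Tr}):\Tr$.
\end{proof}

\begin{theorem}\label{th:coh}
Let $\kappa\in\{2,\omega\}$. The set $\Sem{M_\varphi}_\kappa$ is non-empty iff
$\varphi$ has a finite model. Hence, at a fixed type of order~4, the set of
closed terms of $\Lfin$ with an empty interpretation in coherence spaces is
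$\Pi^0_1$-hard. The same holds for hypercoherences.
\end{theorem}
\begin{proof}
A derivation for $M_\varphi$ contains a derivation of $\Code\varphi:\Tr$,
which is admissible for the cliques $r_0$, $c_0$ and $q_0$ it determines. By
Lemma~\ref{lem:sound}, $\varphi$ holds in $(D,R\cap D^2)$.

Conversely, take a finite model of $\varphi$. Lemma~\ref{lem:complete} gives
an admissible derivation of $\Code\varphi:\Tr$.
Lemma~\ref{lem:pred}(\ref{p:intro}) gives one of $q\,\Pi_x(\Tr):\Tr$, with the
point $(P_\beta,\Tr)$ where $\beta$ is constantly $\Tr$. Together they give a
point of $\Sem{M_\varphi}_\kappa$. The last claims follow from
Theorem~\ref{th:trakh}.
\end{proof}

\begin{remark}
Both the multisets and the linear application are used in an essential way in
this proof. With set-based exponentials there are only finitely many names.
With an ordinary application in $C_{y,x}(M)$, the oracle $c$ could use $y$ a
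number of times which depends on $M$. The oracle $q$ could then tell apart two
predicates with the same truth table, and use different domains for different
quantifiers.
\end{remark}

\section{Linear Logic and summability}\label{sec:ll}

We consider propositional \LL{} with its units and without propositional
variables, so that each proof has one interpretation in each model.

\begin{theorem}\label{th:ll}
In each of the relational model, the multiset coherence space model and the
multiset hypercoherence model, equality of the interpretations of two proofs
of the same sequent is $\Pi^0_1$-complete. In each model it is already
$\Pi^0_1$-hard for one fixed sequent.
\end{theorem}
\begin{proof}
\Case \emph{Upper bound.} Cut elimination is effective and preserves the
interpretations, so we can assume that the proofs are cut-free. Membership in
a web is decidable by induction on formulas, since it involves only finite
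sets. Membership of a point in the interpretation of a cut-free proof is
decidable by induction on the proof. Indeed only finitely many families of
points of the premises can produce it: a multiset has finitely many
splittings, and for a promotion the size of the family is that of the multiset
attached to the principal formula. So inequality of interpretations is r.e.

\Case \emph{The relational model.} Girard's translation maps pure terms
effectively to proofs with the same interpretation. Apply
Theorem~\ref{th:rel}. Only the connectives $1$, $\oplus$, $\multimap$ and $!$
are used.

\Case \emph{The uniform models.} In $M_\varphi$, linear application is used
only to pass their two arguments to $r$ and to $c$, and these variables are
used in no other way. So the body of $M_\varphi$ is a proof $\pi_\varphi$ of
the sequent
\[
!\mathbf 0,\quad!(\Nm\multimap\Nm\multimap\Bo),\quad
!(\Nm\multimap(\Nm\To\Bo)\multimap\Bo),\quad!((\Nm\To\Bo)\To\Bo)
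\ \vdash\ \Bo\,.
\]
Here $\mathbf 0$ is the additive unit, and linear application is the
elimination of $\multimap$. The term $0$ is the proof $\pi_0$ obtained by
dereliction on $!\mathbf 0$ and the left rule of $\mathbf 0$, whose
interpretation is empty. The web of $!\mathbf 0$ contains only the empty
multiset.

The interpretation of $\pi_\varphi$ is given by the rules of
Figure~\ref{fig:rules}, where the points $([a],([a'],b))$ of $r$ and of $c$
are written $(a,(a',b))$. By Lemma~\ref{lem:basic}(\ref{b:single}) this
renaming preserves and reflects coherence, so it puts the $\kappa$-derivations
of the two systems in bijection. By Theorem~\ref{th:coh}, the proofs
$\pi_\varphi$ and $\pi_0$ have the same interpretation iff $\varphi$ has no
finite model.
\end{proof}

\begin{corollary}\label{cor:nets}
In none of these three models is the equality of proofs r.e. In particular it
is not generated by an r.e.\ set of equations. Nor is there a computable map
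from proofs to finite objects, such as proof-nets, which identifies exactly
the proofs with the same interpretation.
\end{corollary}
\begin{proof}
Such a set of equations, or such a map, would make the equality r.e.
\end{proof}

The relational part applies as well to every model which gives proofs the same
sets of points, such as non-uniform coherence spaces~\cite{Bou11}.

\begin{corollary}\label{cor:sum}
At a fixed type, each of the following properties of two closed terms $M,M'$
of $\Lfin$ is $\Pi^0_1$-hard:
\begin{itemize}
\item $\Sem M_2$ and $\Sem{M'}_2$ are summable;
\item $\Sem M_\kappa\cup\Sem{M'}_\kappa$ is a clique, for either value of
  $\kappa$.
\end{itemize}
Hence no typing system with an r.e.\ set of derivable judgments accepts
exactly the sums $M+M'$ which have one of these properties.
\end{corollary}
\begin{proof}
Let $M'_\varphi=\lambda r\,\lambda c\,\lambda q\,
\If{M_\varphi\,r\,c\,q}\Fa\Tr$. Its points are those of $M_\varphi$ with the
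result $\Tr$ replaced by $\Fa$. If $\varphi$ has no finite model, both
interpretations are empty and the properties hold. Otherwise they contain two
points with the same three multisets and with distinct results. These points
form an incoherent set by Lemma~\ref{lem:basic}(\ref{b:arrow}), so the
properties fail.
\end{proof}

\section*{Conclusion}
We have shown that the three standard discrete models of \LL{} with multiset
exponentials have undecidable equational theories, on programs with neither
recursion nor infinite data. The two proofs exploit opposite features. In the
relational model a variable may answer the same question in several ways, and
the order of its answers is forgotten. In the uniform models it must answer
consistently, and this consistency is strong enough to enforce the semantics
of first-order logic.

For coherent differentiation, Corollary~\ref{cor:sum} shows that the gap
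between the typable sums of $\Lcd$ and the summable ones is not due to the
particular rules chosen in~\cite{Ehr23b}. Any sound and effective discipline
leaves such a gap in coherence spaces, even on the finitary fragment.

\subsection*{Future work}
Theorem~\ref{th:coh} uses linear application and a failing term, and
accordingly the uniform part of Theorem~\ref{th:ll} uses an additive unit. We
have not determined whether equality of \emph{pure} terms is decidable in the
uniform models, nor whether order~4 is optimal. Our arguments also say nothing
about equality in models with numerical coefficients: the first one relies on
the idempotence of union, and the second one on the absence of non-uniform
points.

\end{document}
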